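\documentclass{amsart}
\usepackage{amsthm,amssymb,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Kasparov groups as algebraic $K$-groups]{Kasparov groups as algebraic
$K$-groups: a proof by bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kandelaki identified the equivariant Kasparov groups $KK_n(A,B)$, for a compact
group and real or complex $C^*$-algebras, with the algebraic $K$-groups of an
additive category. We give a short proof of this theorem in all degrees. Its main
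step is an Eilenberg swindle on the dyadic subintervals of $[0,1]$.
\end{abstract}
\maketitle

\section*{Introduction}

Kasparov's $KK$-groups are defined by means of homotopy, whereas the algebraic
$K$-groups of an additive category take no notice of topology. Nevertheless the
former are a special case of the latter. Let $A$ be a separable and $B$ a
$\sigma$-unital $C^*$-algebra, both real or both complex, with actions of a compact
second countable group. In \cite{kan2} (see also \cite{kan3}) Kandelaki obtained
natural isomorphisms
\begin{equation}\label{main}
K^a_{n+1}(\Rep(A,B))\simeq K^t_{n+1}(\Rep(A,B))\simeq KK_n(A,B),
\qquad n\in\mathbb Z,
\end{equation}
where $K^a$ and $K^t$ are algebraic and topological $K$-theory and $\Rep(A,B)$ is a
$C^*$-category of $A,B$-bimodules. The second isomorphism is a form of Paschke
duality \cite{pas,hig2}; for complex algebras it appeared in \cite{kan1}.

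The argument of \cite{kan2} treats the three sides of \eqref{main} as cohomology
theories in $A$. It proves excision in this variable by Stinespring dilations and
Kasparov's technical theorem, proves stability, extends Higson's homotopy invariance
theorem \cite{hig1} and Cuntz's proof of Bott periodicity to the situation at hand,
and finally compares the theories in one degree.

The shortest route to the first isomorphism that we can assemble from the present
literature is different. Corti\~nas and Phillips \cite{cp} showed that $K^a$ and
$K^t$ agree on properly infinite $C^*$-algebras, and such algebras are cofinal among
the endomorphism algebras of $\Rep(A,B)$. This moves the difficulty into Karoubi's
conjecture for stable $C^*$-algebras. Suslin and Wodzicki \cite{sw} deduced the
complex case of the conjecture from their excision theorem and Higson's theorem; the
real case is the subject of a separate paper by Karoubi and Wodzicki \cite{kw}.

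We keep the outline of this second route, but quote neither Karoubi's conjecture nor
Higson's theorem. The homotopy invariance on which everything depends is read off
from one identity, formula \eqref{bisect} below. It says that a dyadic interval is
either $[0,1]$, or a left half, or a right half. It works equally over $\mathbb R$
and $\mathbb C$, and needs no index theory. The algebra $A$ stays fixed throughout,
so no excision or stability theorem in $A$ has to be proved for $\Rep(A,B)$.

Apart from elementary facts, our proof of \eqref{main} uses three published results,
each of which is also used, in some form, in \cite{kan2}: excision in the algebraic
$K$-theory of $C^*$-algebras, the description of topological $K$-theory by Clifford
algebras, and Kasparov's description of $KK$-groups by operator homotopy. They are
stated below as (K1), (T) and (KK). No result of \cite{kan1,kan2,kan3} is used.

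The paper is arranged as follows. Section \ref{s:cat} recalls the category
$\Rep(A,B)$ and the formal properties of $K$-groups.

Section \ref{s:hom} contains the bisection argument. It is written in the language
of Cuntz's quasihomomorphisms \cite{cun}, as is Higson's. Swindles are a familiar
source of homotopy invariance in controlled algebra (see for instance \cite{bfjr}),
and pairing the endpoints of a family of intervals recalls Connes' Fredholm modules
over Cantor sets \cite[IV.3]{con}. We have not found the argument itself in the
literature.

Section \ref{s:comp} derives the first isomorphism in \eqref{main}. The dimension
shifting there is standard \cite{kar2,hig1,sw}, and the factorization through a
stable algebra is the idea of \cite{cp}.

Section \ref{s:kk} proves the second isomorphism, in all degrees at once, and
concludes with the main theorem. The use of van Daele's picture of $K$-theory for
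Paschke duality goes back to Roe \cite{roe}.

\section{The $C^*$-category $\Rep(A,B)$ and Its $K$-groups}\label{s:cat}

All algebras are over a fixed field $\mathbb F=\mathbb R$ or $\mathbb C$.
Homomorphisms of $C^*$-algebras preserve the involution but need not be unital, and
tensor products are spatial. The letter $D$ denotes an arbitrary $C^*$-algebra, not
necessarily separable and without group action. We write $\cB$ and $\cK$ for the
bounded and the compact operators on a separable infinite-dimensional Hilbert space
$H$. For a rank one projection $p\in\cK$ we put
$$
j:D\rightarrow D\otimes\cK,\qquad j(d)=d\otimes p .
$$
If $v$ is an isometry, $\Ad(v)$ is the map $d\mapsto vdv^*$.

\subsection{$K$-groups of $C^*$-algebras}

Let $K^a_n$ be the algebraic $K$-groups, those of Quillen for $n\geq0$ and those of
Bass for $n<0$. Let $K^t_n$ be Karoubi's topological groups $K^{-n}$ \cite{kar1}.
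The symbol $K_n$ stands for either theory. We use the following properties.
\begin{enumerate}
\item[(K1)] Every extension $0\to I\to D\to D/I\to0$ of $C^*$-algebras has a natural
exact sequence
$$
\cdots\to K_n(I)\to K_n(D)\to K_n(D/I)\to K_{n-1}(I)\to\cdots\qquad(n\in\mathbb Z).
$$
\item[(K2)] The two corner embeddings $D\to M_2(D)$ induce isomorphisms on $K_n$.
\item[(K3)] $K^a_0=K^t_0$, and $j$ induces an isomorphism on $K^t_n$.
\end{enumerate}
Only (K1) for $K^a$ needs comment. It is the excision theorem of Suslin and Wodzicki
\cite[Corollary 10.4]{sw}, supplemented by Bass's excision in nonpositive degrees.
Their theorem applies to all rings with the triple factorization property, which
holds over both fields for the same reason: given $d_1,\dots,d_k\in I$, put
$h=\sum d_i^*d_i$; then $d_i=b_ih^{1/8}h^{1/8}$ with
$b_i=\lim_{\varepsilon\to0}d_i(h+\varepsilon)^{-1/4}\in I$, and $h^{1/8}$ and
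$h^{1/4}$ have the same annihilators. Property (K2) is Morita invariance for unital
$D$, and follows in general by applying (K1) to the unitalization.

The next lemma is well known.

\begin{lemma}\label{formal}
\textup{(a)} If homomorphisms $f,g:D\to D'$ have orthogonal ranges, then
$(f+g)_*=f_*+g_*$.

\textup{(b)} If $v$ is an isometry in the multiplier algebra of $D$, then
$\Ad(v)_*=\id$ on $K_n(D)$.

\textup{(c)} The map $j_*:K_n(D\otimes\cK)\to K_n(D\otimes\cK\otimes\cK)$ is an
isomorphism.

\textup{(d)} $K_n(D\otimes\cB)=0$.
\end{lemma}

\begin{proof}
(a) The map $f+g$ factors through the diagonal $D\to D\oplus D$, and
$K_n(D\oplus D)=K_n(D)\oplus K_n(D)$ by (K1).

(b) The endomorphism $\Ad(v\oplus1)$ of $M_2(D)$ fixes the lower corner, so it
induces the identity by (K2). On the upper corner it is $\Ad(v)$. Apply (K2) again.

(c) After identifying $H\otimes H$ with $H$, this $j$ has the form $\Ad(1\otimes v)$
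for an isometry $v\in\cB$.

(d) Choose isometries $s_0,s_1,\ldots\in\cB$ with $\sum s_ks_k^*=1$ strongly. Put
$\mu(T)=\sum s_kTs_k^*$ and $w=\sum s_{k+1}s_k^*$. Then $w$ is an isometry, and
$\mu=\Ad(s_0)+\Ad(w)\mu$ is an orthogonal sum. By (a) and (b),
$(\id_D\otimes\mu)_*=\id+(\id_D\otimes\mu)_*$. So the identity of
$K_n(D\otimes\cB)$ is zero.
\end{proof}

\subsection{The category $\Rep(A,B)$}

Fix a compact second countable group $G$, a separable $G$-$C^*$-algebra $A$ and a
$\sigma$-unital $G$-$C^*$-algebra $B$, both trivially graded. Consider pairs
$x=(E,\phi)$, where $E$ is a countably generated Hilbert $B$-module with a
continuous compatible $G$-action and $\phi:A\to\mathcal L(E)$ is an equivariant
homomorphism. A morphism $(E,\phi)\to(E',\phi')$ is a $G$-invariant adjointable
operator $T:E\to E'$ such that $T\phi(a)-\phi'(a)T$ is compact for all $a\in A$.
This defines an essentially small additive $C^*$-category, and $\Rep(A,B)$ is its
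pseudo-abelian completion. It is contravariant in $A$, by composition with $\phi$.

Below, $x$ and $y$ always denote such pairs, and $\End(x)$ is the unital
$C^*$-algebra of endomorphisms of $x$. Along with $x$ we have the pair
$x^\infty=(E\oplus E\oplus\cdots,\ \phi\oplus\phi\oplus\cdots)$. Write $x\leq y$ if
some morphism $v:x\to y$ is an isometry. This preorder is directed, since
$x,y\leq x\oplus y$. Algebraic $K$-groups of $\Rep(A,B)$ are taken with respect to
split exact sequences.

\begin{lemma}\label{colim}
For an isometry $v:x\to y$, the map $\Ad(v)_*:K_n(\End(x))\to K_n(\End(y))$ does not
depend on $v$. With these transition maps there is an isomorphism, natural in $A$,
$$
K_n(\Rep(A,B))\simeq\varinjlim\nolimits_x K_n(\End(x)).
$$
\end{lemma}

\begin{proof}
Let $\mathcal P_x\subset\Rep(A,B)$ be the full subcategory of retracts of finite
sums of copies of $x$. The functor $\hom(x,-)$ is an equivalence from $\mathcal P_x$
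to the finitely generated projective right $\End(x)$-modules. If $v:x\to y$ is an
isometry, then $\mathcal P_x\subset\mathcal P_y$, and $f\otimes d\mapsto fv^*d$ is
an isomorphism
$$
\hom(x,z)\otimes_{\End(x)}vv^*\End(y)\rightarrow\hom(y,z),\qquad z\in\mathcal P_x,
$$
as one sees by taking $z=x$. Thus $\Ad(v)_*$ is the map induced by the inclusion
$\mathcal P_x\subset\mathcal P_y$. Finally, $\Rep(A,B)$ is the directed union of the
$\mathcal P_x$, and the groups of Quillen, Bass and Karoubi commute with directed
unions of full pseudo-abelian subcategories.
\end{proof}

\section{Homotopy Invariance by Bisection}\label{s:hom}

Fix $D$ and $n$, and put
$$
J=D\otimes\cK,\qquad L=D\otimes\cB,\qquad
\Lambda=\{(a,b)\in L\oplus L:\ a-b\in J\}.
$$
Since $K_*(L)=0$, the extension $0\to J\to\Lambda\to L\to0$ shows that the inclusion
$i(a)=(a,0)$ induces an isomorphism $i_*:K_n(J)\to K_n(\Lambda)$.

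Call homomorphisms $\alpha,\beta:P\to L$ \emph{congruent} if $\alpha-\beta$ takes
values in $J$. Then $(\alpha,\beta)$ is a homomorphism $P\to\Lambda$, and we denote
the induced map by $[\alpha,\beta]:K_n(P)\to K_n(\Lambda)$.

\begin{lemma}\label{bracket}
\textup{(a)} If $\alpha$ and $\beta$ take values in $J$, then
$[\alpha,\beta]=i_*(\alpha_*-\beta_*)$.

\textup{(b)} If $\alpha,\gamma,\beta$ are pairwise congruent, then
$[\alpha,\gamma]+[\gamma,\beta]=[\alpha,\beta]$.
\end{lemma}

\begin{proof}
(a) The homomorphism $(\beta,\beta)$ factors through $L$, so $[\beta,\beta]=0$. By
Lemma \ref{formal}(a), $[\alpha,\beta]=[\alpha,0]+[0,\beta]$ and
$0=[\beta,0]+[0,\beta]$. Subtract.

(b) Let $\Lambda'\subset L\oplus L\oplus L$ consist of the triples whose entries
agree modulo $J$, and let $q_{12},q_{23},q_{13}:\Lambda'\to\Lambda$ be the
projections onto pairs of entries. It suffices to show that
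$q_{12*}+q_{23*}=q_{13*}$. The middle entry gives an extension
$0\to J\oplus J\to\Lambda'\to L\to0$. Hence $K_n(\Lambda')$ is generated by the
images of the $K$-groups of $J\oplus0\oplus0$ and $0\oplus0\oplus J$. On the first
subalgebra $q_{12}=q_{13}$ and $q_{23}=0$. On the second $q_{23}=q_{13}$ and
$q_{12}=0$.
\end{proof}

Let $D[0,1]=D\otimes C[0,1]$, and let $\ev_t:D[0,1]\to D$ be evaluation at $t$.

\begin{theorem}\label{hinv}
For every $C^*$-algebra $D$ one has
$$
j_*\ev_{0*}=j_*\ev_{1*}:K_n(D[0,1])\rightarrow K_n(D\otimes\cK).
$$
Consequently the functor $D\mapsto K_n(D\otimes\cK)$ is homotopy invariant.
\end{theorem}

\begin{proof}
Take for $H$ the Hilbert space with one basis vector $\delta_I$ for each dyadic
interval
$$
I=[l2^{-k},(l+1)2^{-k}],\qquad k\geq0,\quad 0\leq l<2^k,
$$
and for $p$ the projection onto $\delta_{[0,1]}$. Define homomorphisms
$\alpha,\gamma,\beta:D[0,1]\to L$ by sending $f$ to the diagonal matrix whose entry
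at $I$ is the value of $f$ at the left endpoint, the midpoint and the right endpoint
of $I$, respectively. Each is the tensor product of $\id_D$ with a representation of
$C[0,1]$, so it does take values in $L$. They are pairwise congruent, because $f$ is
uniformly continuous and only finitely many $I$ are longer than a given
$\varepsilon>0$.

Let $v_0,v_1\in\cB$ be the isometries which send $\delta_I$ to the basis vector of
the left half and of the right half of $I$, respectively. We regard them as
multipliers of $\Lambda$, acting on both entries. Every dyadic interval other than
$[0,1]$ is a half of exactly one dyadic interval, so $p+v_0v_0^*+v_1v_1^*=1$. The
left half of $I$ runs from the left endpoint of $I$ to its midpoint, and the right
half from the midpoint to the right endpoint. Therefore
\begin{equation}\label{bisect}
(\alpha,\beta)=(j\,\ev_0,\,j\,\ev_1)+\Ad(v_0)(\alpha,\gamma)+\Ad(v_1)(\gamma,\beta),
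\end{equation}
an orthogonal sum of homomorphisms $D[0,1]\to\Lambda$. By Lemma \ref{formal}(a),(b),
$$
[\alpha,\beta]=[j\,\ev_0,\,j\,\ev_1]+[\alpha,\gamma]+[\gamma,\beta].
$$
By Lemma \ref{bracket}(b) the last two terms add up to the left side. Hence
$[j\,\ev_0,j\,\ev_1]=0$. Lemma \ref{bracket}(a) and the injectivity of $i_*$ give
the first assertion. For the second, apply the first to $D\otimes\cK$ and cancel
$j_*$ by Lemma \ref{formal}(c).
\end{proof}

\begin{remark}
All extensions used so far are split. So the same argument proves Higson's theorem
\cite[Theorem 3.2.2]{hig1} for any stable, split exact functor from the category of
all real, or all complex, $C^*$-algebras to abelian groups.
\end{remark}

\section{On the Comparison of Algebraic and Topological $K$-groups}\label{s:comp}

\begin{proposition}\label{stable}
There are natural transformations $\theta_n:K^a_n\to K^t_n$, $n\in\mathbb Z$, of
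functors on $C^*$-algebras which are isomorphisms on every algebra of the form
$D\otimes\cK$.
\end{proposition}

\begin{proof}
For either theory put $\widetilde K_n(D)=K_n(D\otimes\cK)$. These functors inherit
the exact sequences (K1). Consider the natural extensions
$$
0\to\Omega D\to D\otimes C_0(0,1]\to D\to0,\qquad
0\to D\otimes\cK\to D\otimes\cB\to\Sigma D\to0,
$$
which define $\Omega D$ and $\Sigma D$. The functors $\widetilde K_n$ vanish on both
middle terms: on the first by Theorem \ref{hinv}, since it is contractible, and on
the second by Lemma \ref{formal}(d). Using Lemma \ref{formal}(c), we get natural
isomorphisms
$$
\widetilde K_n(D)\simeq\widetilde K_{n-1}(\Omega D),\qquad
\widetilde K_n(D)\simeq\widetilde K_n(D\otimes\cK)\simeq\widetilde K_{n+1}(\Sigma D).
$$
Thus $\widetilde K_m(D)\simeq K_0(\Omega^mD\otimes\cK)$ and
$\widetilde K_{-m}(D)\simeq K_0(\Sigma^mD\otimes\cK)$ for $m\geq0$. By (K3) the
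right sides are the same for the two theories, so
$\widetilde K^a_n\simeq\widetilde K^t_n$ naturally for all $n$. Define $\theta_n$ as
the composition
$$
K^a_n(D)\stackrel{j_*}{\longrightarrow}\widetilde K^a_n(D)\simeq\widetilde K^t_n(D)
\stackrel{j_*^{-1}}{\longrightarrow}K^t_n(D).
$$
When $D$ is replaced by $D\otimes\cK$, the first arrow is an isomorphism by Lemma
\ref{formal}(c).
\end{proof}

\begin{theorem}\label{algtop}
For every $n\in\mathbb Z$, the transformation $\theta_n$ induces an isomorphism
$$
K^a_n(\Rep(A,B))\rightarrow K^t_n(\Rep(A,B)),
$$
natural in $A$.
\end{theorem}

\begin{proof}
By Lemma \ref{colim}, $\theta_n$ induces a natural map between these groups. Finite
matrices over $\End(x)$ are endomorphisms of $x^\infty$, and hence so are their norm
limits. So the transition map from $x$ to $x^\infty$ is induced by a composition
$$
\End(x)\stackrel{j}{\longrightarrow}\End(x)\otimes\cK\longrightarrow\End(x^\infty).
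$$
On the middle algebra $\theta_n$ is bijective. Therefore an element of
$K^a_n(\End(x))$ killed by $\theta_n$ becomes zero in $K^a_n(\End(x^\infty))$, and
every element of $K^t_n(\End(x))$ is carried into the image of $\theta_n$ in
$K^t_n(\End(x^\infty))$. So the map of direct limits is bijective.
\end{proof}

\section{The Isomorphism with Kasparov Groups}\label{s:kk}

Fix $n\in\mathbb Z$, and choose $r\geq2$ and $s\geq0$ with $s-r=n$. Let $C$ be the
graded Clifford $C^*$-algebra over $\mathbb F$ generated by $r$ self-adjoint and $s$
skew-adjoint odd anticommuting unitaries, with trivial $G$-action. By a
\emph{symmetry} we mean an odd self-adjoint unitary. The first generator $e$ of $C$
is a symmetry, homotopic to $-e$ because $r\geq2$. We also write $e$ for
$1\otimes e$.

\subsection{Symmetries and cycles}

We recall the two descriptions that are to be compared. The first is van Daele's
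form of Karoubi's Clifford algebra picture (\cite{vd}; see also \cite{roe} and
\cite[\S\S1, 2.1]{bkr}).

\begin{enumerate}
\item[(T)] For a unital trivially graded $D$, the group $K^t_{n+1}(D)$ is naturally
the direct limit over $k$, under $F\mapsto F\oplus e$, of the sets of homotopy
classes of symmetries $F\in M_k(D)\otimes C$. Addition is direct sum. A homomorphism
$h$ between unital algebras acts by $F\mapsto h(F)+(1-h(1))\otimes e$.
\end{enumerate}
(For non-unital $h$ the last formula follows by factoring $h$ through
$D\oplus\mathbb F$.)

For the second, a \emph{bimodule} $M$ will be a countably generated graded
$G$-equivariant Hilbert $B\otimes C$-module with an equivariant representation
$\psi$ of $A$ by even adjointable operators. A \emph{cycle} $(M,F)$ is a bimodule
with an odd $G$-invariant adjointable operator $F$ such that
$$
[F,\psi(a)],\qquad (F-F^*)\psi(a),\qquad (F^2-1)\psi(a)
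$$
are compact for all $a\in A$. It is \emph{degenerate} if these operators vanish, and
\emph{special} if $F$ is a symmetry. An \emph{operator homotopy} is a
norm-continuous path of such operators $F$ on a fixed bimodule. Kasparov's results
\cite[\S\S4--6]{kas} cover compact $G$ and both fields, and give the following.

\begin{enumerate}
\item[(KK)] The group $KK_n(A,B)=KK^G(A,B\otimes C)$ consists of the classes of
cycles modulo unitary equivalence, operator homotopy and addition of degenerate
cycles. In particular, a cycle $z$ has class zero if and only if $z\oplus t$ is
operator homotopic to $t'$ for some degenerate cycles $t,t'$.
\end{enumerate}

A pair $x=(E,\phi)$ gives a bimodule $x_C=(E\otimes C,\phi\otimes1)$. Since
$\mathcal L(E\otimes C)=\mathcal L(E)\otimes C$, and likewise for compact operators,
\emph{the special cycles $(x_C,F)$ are exactly the symmetries
$F\in\End(x)\otimes C$}. The cycle $(x_C,e)$ is special and degenerate. The next two
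lemmas reduce all cycles to special cycles on the bimodules $x_C$. The first is a
standard normalization (cf.\ \cite[\S17]{bla}).

\begin{lemma}\label{special}
To each cycle $z$ one can assign a special cycle $\hat z$ of the same class. The
assignment respects direct sums, operator homotopies and degeneracy. If $z$ is
special, then $\hat z$ is the sum of $z$ and a degenerate special cycle.
\end{lemma}

\begin{proof}
Let $z=(M,F)$, and put $F_1=g((F+F^*)/2)$, where $g(u)=\max(-1,\min(u,1))$. Let $M'$
be $M$ with the opposite grading and the zero representation of $A$. Define
$$
\hat z=(M\oplus M',\hat F),\qquad
\hat F=\begin{pmatrix}F_1&\sqrt{1-F_1^2}\\ \sqrt{1-F_1^2}&-F_1\end{pmatrix}.
$$
Then $\hat F$ is an invariant symmetry which depends continuously on $F$. In the
$C^*$-algebra of operators commuting with $\psi(A)$ modulo compacts, consider the
ideal of those $T$ for which $T\psi(A)$ consists of compact operators. Modulo this
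ideal $F$ is a self-adjoint unitary, so the ideal contains $F_1-F$ and
$\sqrt{1-F_1^2}$. Hence $\hat z$ is a cycle, and the straight line is an operator
homotopy from it to the sum of $z$ and the degenerate cycle $(M',-F)$. The same
reasoning, with ``zero'' in place of ``compact'', shows that $\hat z$ is degenerate
if $z$ is. If $z$ is special, then $\hat F=F\oplus(-F)$.
\end{proof}

\begin{lemma}\label{absorb}
For every bimodule $M$ there are a pair $y$ and a unitary isomorphism of bimodules
$M\oplus y_C\simeq y_C$.
\end{lemma}

\begin{proof}
Let $c_1,\dots,c_N$ be the monomial basis of $C$. It consists of unitaries, half of
them even and half odd. Let $\tau:B\otimes C\to B$ be the coefficient of $1$, so
that $b=\sum_i\tau(bc_i^*)c_i$ and $\tau(c_ibc_i^*)=\tau(b)$. These formulas and the
Cauchy--Schwarz inequality give
$\|\langle\xi,\xi\rangle\|\leq N\|\tau\langle\xi,\xi\rangle\|$ for $\xi\in M$. Hence
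the even part $E$ of $M$, with inner product $\tau\langle\cdot,\cdot\rangle$, is a
Hilbert $B$-module. It is countably generated, and the actions of $G$ and $A$
restrict to it. This defines a pair $x=(E,\psi|_E)$.

The multiplication map $m:x_C\to M$, $\xi\otimes c\mapsto\xi c$, is even and
commutes with $G$ and $A$. Its adjoint is given on homogeneous $\eta$ by
$$
m^*\eta=\sum_{\deg c_i=\deg\eta}\eta c_i^*\otimes c_i,
$$
because
$\sum_i\tau(\langle\xi,\eta\rangle c_i^*)\,c^*c_i=c^*\langle\xi,\eta\rangle
=\langle\xi c,\eta\rangle$.
Thus $mm^*=N/2$, and $M$ is an orthogonal direct summand of the bimodule $x_C$. Take
$y=x^\infty$.
\end{proof}

\subsection{The Isomorphism $K^t_{n+1}(\Rep(A,B))\simeq KK_n(A,B)$}

We have $M_k(\End(x))=\End(x^{\oplus k})$. So, by (T) and Lemma \ref{colim}, every
element of $K^t_{n+1}(\Rep(A,B))$ is the class $[x,F]$ of a symmetry
$F\in\End(x)\otimes C$ for some $x$. This class is additive under direct sums, and
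it is unchanged by homotopies of $F$ and by unitary isomorphisms of $x$.

\begin{theorem}\label{dual}
Sending $[x,F]$ to the class of the cycle $(x_C,F)$ defines an isomorphism
$$
\lambda:K^t_{n+1}(\Rep(A,B))\rightarrow KK_n(A,B),
$$
natural in $A$.
\end{theorem}

\begin{proof}
Homotopies of symmetries are operator homotopies, and adding $e$ adds a degenerate
cycle. So by (T) the rule, applied to the pairs $x^{\oplus k}$, defines a
homomorphism $\lambda_x:K^t_{n+1}(\End(x))\to KK_n(A,B)$. The inclusions of $x$ and
$y$ in $x\oplus y$ act on symmetries by adding copies of $e$, so $\lambda_x$ and
$\lambda_y$ are both compatible with $\lambda_{x\oplus y}$. As the transition maps
do not depend on the choice of isometries, the $\lambda_x$ are compatible with all
of them and define $\lambda$. Naturality is clear from the formula.

\emph{Surjectivity.} By Lemma \ref{special}, every class is represented by a special
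cycle $(M,F)$. Add the degenerate cycle $(y_C,e)$, with $y$ as in Lemma
\ref{absorb}. The sum is unitarily equivalent to a special cycle on $y_C$.

\emph{Injectivity.} First note that $[y,T]=0$ whenever the special cycle $(y_C,T)$
is degenerate. Indeed, $T$ then commutes exactly with $A$, so
$T^\infty=T\oplus T\oplus\cdots$ is a symmetry in $\End(y^\infty)\otimes C$, and
$[y,T]+[y^\infty,T^\infty]=[y^\infty,T^\infty]$.

Now suppose that $z=(x_C,F)$ is special and has class zero. Apply Lemma
\ref{special} to the operator homotopy provided by (KK). We obtain degenerate
special cycles $t_1,t_2$ and a path of special cycles from $z\oplus t_1$ to $t_2$.
By Lemma \ref{absorb}, after adding the same cycle $(y_C,e)$ to $t_1$ and $t_2$, we
may assume that $t_1=(y_C,T_1)$, and then $t_2=((x\oplus y)_C,T_2)$. The path is now
a homotopy of symmetries in $\End(x\oplus y)\otimes C$, whence
$$
[x,F]+[y,T_1]=[x\oplus y,T_2].
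$$
The classes of $T_1$ and $T_2$ vanish, so $[x,F]=0$.
\end{proof}

\subsection{The Main Theorem}

Following \cite{kan2}, put
$$
KK^a_n(A,B)=K^a_{n+1}(\Rep(A,B)),\qquad KK^t_n(A,B)=K^t_{n+1}(\Rep(A,B)).
$$
A family $\{E_n\}_{n\in\mathbb Z}$ of contravariant functors from separable
$G$-$C^*$-algebras to abelian groups is called there a \emph{Cuntz--Bott cohomology
theory} if it has two properties. First, each $E_n$ inverts
$j:A\to A\otimes\cK$, where $G$ acts trivially on $\cK$. Second, every extension
$0\to I\to A\to A/I\to0$ which admits an equivariant completely positive contractive
section has a natural exact sequence
$$
\cdots\to E_n(A/I)\to E_n(A)\to E_n(I)\to E_{n-1}(A/I)\to\cdots .
$$

\begin{theorem}[Kandelaki]
Let $G$ be a compact second countable group, and let $B$ be a real or complex
$\sigma$-unital $G$-$C^*$-algebra. On the category of separable $G$-$C^*$-algebras
over the same field, the families
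$$
\{KK^a_n(-,B)\}_{n\in\mathbb Z},\qquad\{KK^t_n(-,B)\}_{n\in\mathbb Z},\qquad
\{KK_n(-,B)\}_{n\in\mathbb Z}
$$
are naturally isomorphic Cuntz--Bott cohomology theories.
\end{theorem}

\begin{proof}
Theorems \ref{algtop} and \ref{dual} give natural isomorphisms
$$
KK^a_n(-,B)\stackrel{\theta_{n+1}}{\longrightarrow}KK^t_n(-,B)
\stackrel{\lambda}{\longrightarrow}KK_n(-,B),\qquad n\in\mathbb Z.
$$
For Kasparov's groups, stability and the exact sequences above are classical
\cite{kas,cs,bs}; they are quoted in \cite{kan2} as well. Transporting the boundary
maps along $\lambda$ and $\theta_{n+1}$ gives both properties for the other two
families, and makes $\lambda$ and $\theta_{n+1}$ isomorphisms of cohomology
theories.
\end{proof}

\end{document}
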